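\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,latexsym}

\newenvironment{proof}
      {\medskip\noindent{\bf Proof.}\hspace{1mm}}
      {\hfill$\Box$\medskip}
\def\qed{\ifvmode\mbox{ }\else\unskip\fi\hskip 1em plus 10fill$\Box$}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conj}[theorem]{Conjecture}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Gt}{\widetilde G}

\title{Degree versions of the Erd\H os matching conjecture\\ with few spare vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Huang and Zhao conjectured that for $n>ks$, every $k$-uniform hypergraph on $n$ vertices with minimum vertex degree greater than $\binom{n-1}{k-1}-\binom{n-s}{k-1}$ contains $s$ disjoint edges. We prove this for $n\ge ks+s/2$ whenever $k$ is large in terms of $s$, so the number of spare vertices need not grow with $k$. We also prove it for all $k$ and $s$ when $n\ge (k+C)s$, where $C$ is an absolute constant. Both results extend to minimum $d$-degrees. They are derived from the recent solution of the Erd\H os matching conjecture for large $n$ by isoperimetric arguments.
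\end{abstract}

\section{Introduction}\label{sec_intro}

A family of sets is \emph{intersecting} if no two of its members are disjoint. Erd\H os, Ko and Rado \cite{ekr} proved that for $n\ge 2k$, no intersecting family of $k$-subsets of an $n$-set is larger than a star. This paper concerns the common extension of their theorem in two directions: from two disjoint sets to $s$ disjoint sets, and from the size of the family to its minimum degree.

A \emph{$k$-graph} is a $k$-uniform hypergraph, which we identify with its edge set. The degree of a set of vertices is the number of edges containing it, and $\delta_d(H)$ is the smallest degree of a $d$-set in $H$. The matching number $\nu(H)$ is the largest number of pairwise disjoint edges. Let $H^1_{n,k,s}$ be the $k$-graph on $n$ vertices formed by all $k$-sets that meet a fixed set of $s-1$ vertices. It has no $s$ disjoint edges, and neither does a clique on $ks-1$ vertices. Erd\H os \cite{erdos} conjectured in 1965 that one of these two examples is always the largest. Among the many partial results are those of Frankl \cite{frankl13} and of Frankl and Kupavskii \cite{fk}, which hold in linear ranges of $n$, and that of Chi, Sun and Wang \cite{csw}, for fixed $k$ and large $s$. Very recently Iarovikova, Koshelev, Kupavskii, Noskov, Shubin, Sokolov, Terekhov and Tian settled all but finitely many cases.

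\begin{theorem}\cite[Theorem 1]{emc}\label{thm_emc}
There is an absolute constant $n_0$ such that for all $n\ge n_0$ and all $k,s$, every $k$-graph $H$ on $n$ vertices with $\nu(H)<s$ satisfies
\[
|H|\le \max\left\{\binom nk-\binom{n-s+1}{k},\ \binom{ks-1}{k}\right\}.
\]
\end{theorem}

A minimum degree condition excludes the clique, so one expects $H^1_{n,k,s}$ to be the only obstruction. Its minimum $d$-degree is
\[
M_d=M_d(n,k,s)=\binom{n-d}{k-d}-\binom{n-d-s+1}{k-d}.
\]
Bollob\'as, Daykin and Erd\H os \cite{bde} showed in 1976 that $\delta_1(H)>M_1$ forces $s$ disjoint edges once $n$ exceeds roughly $2k^3s$. Huang and Zhao \cite{hz} lowered this to $n\ge 3k^2s$. For $s=2$ they reached the optimal range $n\ge 2k+1$, and they conjectured that one spare vertex is always enough.

\begin{conj}\cite{hz}\label{conj_hz}
If $n>ks$ and $H$ is a $k$-graph on $n$ vertices with $\delta_1(H)>M_1$, then $\nu(H)\ge s$.
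\end{conj}

Most progress has been for fixed $k$ and large $n$. In that setting K\"uhn, Osthus and Treglown \cite{kot} had treated $k=3$, and Guo, Lu and Jiang \cite{glj} obtained a range of about $n\ge 2ks$. The sharp threshold was recently found by Han, Lu, Wang and Yuan (see the account in \cite{gkly}). Less is known when $s$ is fixed and $k$ grows, which is the setting of the Erd\H os--Ko--Rado theorem. Kupavskii \cite{kupavskii} proved the $d$-degree version when $n\ge 2k^2$ and $k$ is at least a constant multiple of $sd$. For $s=2$, Huang and Zhang \cite{hzhang} proved it when $d\ge2$ and $n\ge 2k+2d-3$. For fixed $s\ge3$, all the published ranges that we know of are quadratic in $k$.

Our main result shows that $s/2$ spare vertices suffice, for every fixed $d$.

\begin{theorem}\label{thm_fixed}
For all $s\ge2$ and $d\ge1$ there is $k_0$ such that the following holds when $k\ge k_0$ and $n\ge ks+s/2$. If $H$ is a $k$-graph on $n$ vertices with $\delta_d(H)\ge M_d$, then either $\nu(H)\ge s$, or $H$ is contained in a copy of $H^1_{n,k,s}$.
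\end{theorem}

In the second case $\delta_d(H)\le M_d$. So for each $s$ and all large $k$, Conjecture \ref{conj_hz} holds apart from fewer than $s/2$ values of $n$. For $s=3$ and $s=4$ the only value left is $n=ks+1$. We have not been able to settle the remaining values.

Our second result makes no assumption on the relative sizes of $k$ and $s$, and it bounds an average degree.

\begin{theorem}\label{thm_uniform}
There is an absolute constant $C$ with the following property. Let $k,s\ge2$ and $d\ge1$, where $d=1$ or $k\ge Cd$, and let $n\ge (k+Cd)s$. Suppose that a $k$-graph $H$ on $n$ vertices has $\nu(H)<s$ and is not contained in a copy of $H^1_{n,k,s}$. Then there is a set $Z$ of $s-1$ vertices such that the average degree of the $d$-sets disjoint from $Z$ is less than $M_d$. In particular, Conjecture \ref{conj_hz} holds for all $k$ and $s$ when $n\ge(k+C)s$.
\end{theorem}

Neither theorem is a formal consequence of Theorem \ref{thm_emc}. The degree condition gives slightly fewer edges than that theorem requires, and shifting does not preserve the minimum degree. We instead apply Theorem \ref{thm_emc} to an auxiliary hypergraph, which has larger uniformity in the proof of Theorem \ref{thm_uniform} and one vertex fewer in the proof of Theorem \ref{thm_fixed}. The non-edges of $H$ then turn out to have an almost minimal shadow, and this determines their structure. The idea of deducing stability from an exact theorem at a nearby parameter, through an isoperimetric inequality, is due to Ellis, Keller and Lifshitz \cite{ekl_stab}.

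Section \ref{sec_shadow} contains the stability result for shadows that we need. Theorem \ref{thm_uniform} is proved in Section \ref{sec_uniform} and Theorem \ref{thm_fixed} in Section \ref{sec_fixed}. We close with some remarks and open problems.

\section{Stability for shadows}\label{sec_shadow}

The \emph{density} of an $i$-graph $G$ on $N$ vertices is $|G|/\binom Ni$. Its \emph{shadow} $\partial G$ consists of the $(i-1)$-sets contained in an edge. For a vertex $v$, we write $G-v$ for the edges avoiding $v$, and $G(v)=\{A\setminus\{v\}: v\in A\in G\}$ for the link. For $i\ge2$ define a function $\varphi_i$ by
\[
\varphi_i\left(\binom ui\right)=\binom u{i-1}\qquad\text{for real } u>i-1.
\]
Lov\'asz's form of the Kruskal--Katona theorem \cite[Exercise 13.31]{lovasz} says that $|\partial G|\ge\varphi_i(|G|)$ for nonempty $G$. For $u\le N$ the ratios $(u-j)/(N-j)$ decrease with $j$. This gives the inequality of Bollob\'as and Thomason \cite{bt}:
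\begin{equation}\label{eq_bt}
\text{if $G$ has density $\gamma$, then $\partial G$ has density at least $\gamma^{1-1/i}$.}
\end{equation}
Differentiating the definition of $\varphi_i$, we find
\begin{equation}\label{eq_phi}
\varphi_i'\left(\binom ui\right)=\frac{i}{u-i+1+\big(\sum_{j=0}^{i-2}\frac1{u-j}\big)^{-1}},
\end{equation}
so $\varphi_i$ is concave.

Stability versions of the Kruskal--Katona theorem were proved by Keevash \cite{keevash} and by O'Donnell and Wimmer \cite{ow}. We need one that is linear, with a constant independent of the uniformity. We begin with hypergraphs that have no vertex of small degree. As in \cite{hz}, the minimum degree is used to bound the projection onto the first eigenspace.

\begin{lemma}\label{lem_regular}
Let $i\ge100$ and $N\ge2i$. Let $G$ be an $i$-graph on $N$ vertices with density $\gamma\ge1/e$, in which every vertex degree is at least $49/50$ of the average. Then
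\[
|\partial G|\ge\varphi_i(|G|)+\frac{1-\gamma}{50N}\binom Ni .
\]
\end{lemma}

\begin{proof}
Let $\gamma'=\gamma+\sigma$ be the density of $\partial G$, and let $g$ be the indicator function of $G$. All norms are taken with respect to uniform probability measures. For an $(i-1)$-set $B$, let $Dg(B)$ be the average of $g$ over the $i$-sets containing $B$. The function $Dg$ has mean $\gamma$ and support $\partial G$, so $\gamma^2\le\gamma'\|Dg\|^2$ by Cauchy--Schwarz.

On the $j$-th eigenspace of the Johnson scheme, $0\le j\le i$, the operator $D^*D$ has eigenvalue $1-\frac{j(N+1-j)}{i(N-i+1)}$ (see \cite{gm}). The eigenspace with $j=1$ consists of the linear functions of mean zero. Let $W$ be the squared norm of the projection of $g$ onto it, and put $\kappa=\frac{N}{i(N-i+1)}$. Then
\[
\|Dg\|^2\le\gamma-\kappa\big(2(1-1/N)\gamma(1-\gamma)-W\big).
\]
Since $\gamma-\gamma^2/\gamma'\le\sigma$, it follows that
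\begin{equation}\label{eq_sigma}
\sigma\ge 2(1-1/N)\kappa\gamma(1-\gamma)-\kappa W.
\end{equation}

Let $d_v$ be the density of $G(v)$. The numbers $d_v$ have mean $\gamma$, and projecting onto the linear functions gives
\[
W=\frac{i(N-1)}{N-i}\cdot\frac1N\sum_v(d_v-\gamma)^2 .
\]
We have $d_v\ge\frac{49}{50}\gamma$ by assumption. We also have $d_v\le\gamma'$. Indeed, $\partial G$ contains $G(v)$ and all sets $B\cup\{v\}$ with $B\in\partial (G(v))$, so it has density at least $d_v$ both among the sets avoiding $v$ and among those containing $v$. Averaging the inequality $(\gamma'-d_v)(d_v-\frac{49}{50}\gamma)\ge0$ shows that the variance of the $d_v$ is at most $\sigma\gamma/50$. Hence $\kappa W\le4\sigma/50$, and \eqref{eq_sigma} yields
\[
\sigma\ge1.8\,\kappa\gamma(1-\gamma).
\]

Now write $|G|=\binom ui$. From $\gamma\le(u/N)^i$ we get $N-u\le\frac Ni\ln(1/\gamma)\le N/i$, and so $u-i+1\ge(1-2/i)(N-i+1)$. Moreover $\ln(1/\gamma)\le1.59(1-\gamma)$ on $[1/e,1]$. Therefore
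\[
\frac{\varphi_i(|G|)}{\binom N{i-1}}=\gamma+\gamma\,\frac{N-u}{u-i+1}\le\gamma+1.65\,\kappa\gamma(1-\gamma).
\]
The lemma follows, because $\kappa\binom N{i-1}\ge\binom Ni/N$ and $0.15/e>1/50$.
\end{proof}

\begin{lemma}\label{lem_stab}
Let $i\ge100$ and $2i\le x\le n$, with $\binom xi\ge\frac1e\binom ni$. Let $G$ be an $i$-graph on $n$ vertices with $|G|\ge\binom xi$. Then there is a set $X$ of $x$ vertices such that
\[
|\partial G|\ge\varphi_i(|G|)+\frac1{50n}\left|\binom Xi\setminus G\right|.
\]
\end{lemma}

\begin{proof}
Put $\Delta(F)=|\partial F|-\varphi_i(|F|)\ge0$. Let $F$ be an $i$-graph of density at least $1/e$ on $N$ vertices, where $2i\le N\le n$. Suppose that the degree $r$ of a vertex $z$ is less than $49/50$ of the average. We claim that
\begin{equation}\label{eq_delete}
\Delta(F)\ge\Delta(F-z)+\frac r{50n}.
\end{equation}
We may assume $r\ge1$. Write $|F|=\binom ui$ and $r=\binom v{i-1}$; as above, $u\ge N-N/i>i$. The number $r_0=\binom{u-1}{i-1}=i|F|/u$ is at least the average degree, so $r\le\frac{49}{50}r_0$ and $v<u-1$. Separating the members of $\partial F$ according to whether they contain $z$, we have
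\[
|\partial F|-|\partial(F-z)|\ge|\partial (F(z))|\ge\binom v{i-2}=\frac{r(i-1)}{v-i+2}.
\]
By concavity,
\[
\varphi_i(|F|)-\varphi_i(|F|-r)\le\frac r{r_0}\big(\varphi_i(|F|)-\varphi_i(|F|-r_0)\big)=\frac{r(i-1)}{u-i+1}.
\]
Thus $\Delta(F)-\Delta(F-z)\ge r\rho/(u-i+1)$, where $\rho=\frac{(i-1)(u-1-v)}{u-i+1}$. Finally,
\[
\frac{49}{50}\ge\frac r{r_0}\ge\left(\frac{v-i+2}{u-i+1}\right)^{i-1}\ge1-\rho,
\]
which proves \eqref{eq_delete}.

Starting from $G$, keep deleting a vertex whose degree is less than $49/50$ of the current average, until there is no such vertex or only $x$ vertices remain. The density never decreases. Let $F$ be the final hypergraph, with $N$ vertices and density $\gamma$. By \eqref{eq_delete},
\[
\Delta(G)\ge\Delta(F)+\frac{|G|-|F|}{50n}.
\]
If $N=x$, take $X=V(F)$, which spans $\binom xi-|F|\le|G|-|F|$ non-edges. If $N>x$, then Lemma \ref{lem_regular} gives $\Delta(F)\ge(1-\gamma)\binom xi/(50n)$, and by averaging some $x$-subset of $V(F)$ spans at most $(1-\gamma)\binom xi$ non-edges.
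\end{proof}

\section{Proof of Theorem \ref{thm_uniform}}\label{sec_uniform}

Lemma \ref{lem_stab} will reduce the theorem to hypergraphs that are extremely close to $H^1_{n,k,s}$. For these we find the matching directly, using a variant of the rainbow matching lemma of Huang, Loh and Sudakov \cite{hls} in which the densities may differ.

\begin{lemma}\label{lem_rainbow}
Let $r\ge1$, and let $L_1,\dots,L_m$ be $r$-graphs on the same $N$ vertices, with densities $\rho_1,\dots,\rho_m>0$. If $\sum_i r/\rho_i\le N$, then there are pairwise disjoint edges $B_1\in L_1,\dots,B_m\in L_m$.
\end{lemma}

\begin{proof}
For an $r$-graph $L$, let $t(L)$ be the integral over $p\in[0,1]$ of the probability that a $p$-random set of vertices contains no edge. If $y_j$ is the fraction of $j$-sets containing no edge, then $t(L)=\frac1{N+1}\sum_jy_j$. By \eqref{eq_bt}, $y_j\le y_r^{j/r}$ for $j\ge r$. So if $L$ has density $\rho=1-y_r>0$, then
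\[
\sum_jy_j\le r+\frac{y_r}{1-y_r^{1/r}}\le r+\frac{ry_r}{1-y_r}=\frac r\rho .
\]
Hence $\sum_it(L_i)<1$. We show by induction on $m$ that this inequality alone gives the conclusion, on any vertex set. It forces each $L_i$ to be nonempty, which settles $m=1$.

Give the vertices independent uniform labels in $[0,1]$. Let $T$ be the least $p$ for which the vertices with labels at least $1-p$ span an edge of $L_m$, and let $A$ be this set of vertices. For $i<m$, let $T_i$ be the least $p$ for which the vertices with labels at most $p$ span an edge of $L_i$. Then $\E T=t(L_m)$ and $\E T_i=t(L_i)$. Given $A$ and $T$, the labels outside $A$ are independent and uniform in $[0,1-T)$. So the conditional expectation of $\min\{T_i,1-T\}$ is $(1-T)\,t(L_i-A)$. It follows that
\[
\E\Big[(1-T)\sum_{i<m}t(L_i-A)\Big]\le\sum_{i<m}t(L_i)<\E[1-T].
\]
Thus some outcome $A$ has $\sum_{i<m}t(L_i-A)<1$. Choose $B_m\subseteq A$ and apply the induction hypothesis outside $A$.
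\end{proof}

The following notation is used in this section and the next. Let $H$ be a $k$-graph on a set $V$ of $n$ vertices, and put $x=n-s+1$. Choose an $x$-set $X$ spanning as few edges as possible. Let $Z=V\setminus X$, and let $\eta$ be the density of $H[X]$. Thus $\eta=0$ exactly when $H$ is contained in a copy of $H^1_{n,k,s}$. For $z\in Z$, let $1-y_z$ be the density of the link $H(z)$ on $X$, and put $b=\sum_{z\in Z}y_z$.

\begin{lemma}\label{lem_finish}
Let $k,s\ge2$ and $n\ge(k+1)s$. Suppose that $|H[X]|\ge\max\{1,\frac b2\binom x{k-1}\}$, and that either
\[
\text{\rm(i)}\ \ n\ge32k^3\ \text{ and }\ b\le\frac n{64k^3},\qquad\text{or}\qquad\text{\rm(ii)}\ \ b\le8^{-k}.
\]
Then $\nu(H)\ge s$.
\end{lemma}

\begin{proof}
Call $z\in Z$ \emph{poor} if $y_z>1-\frac1{4k}$, and let $a-1$ be the number of poor vertices. Then $b\ge\frac78(a-1)$.

We first find $a$ disjoint edges in $H[X]$. This is trivial if $a=1$. Otherwise, exchanging a vertex of $X$ with a poor vertex cannot decrease the number of edges spanned by $X$. So all vertex degrees in $H[X]$ are below $\frac1{4k}\binom x{k-1}$. Any $a-1$ edges therefore meet fewer than $\frac{a-1}4\binom x{k-1}\le|H[X]|$ edges of $H[X]$, and a greedy choice works.

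Let $Y$ be the set of $x-ak$ vertices of $X$ not covered by these edges. For each of the $s-a$ vertices $z\in Z$ that are not poor, let $\rho_z$ be the density of $H(z)$ on $Y$. We have $|Y|-(s-a)(k-1)=n-ks-(a-1)$. So by Lemma \ref{lem_rainbow} it is enough to show that
\begin{equation}\label{eq_need}
(a-1)+(k-1)\sum_z\frac{1-\rho_z}{\rho_z}\le n-ks .
\end{equation}

In case (i), $x\ge n/2$. The fraction of $(k-1)$-subsets of $X$ that do not lie in $Y$ is at most $ak^2/x\le2(1+2b)k^2/n\le\frac1{8k}$. Hence $\rho_z\ge\frac1{8k}$ and $1-\rho_z\le2y_z$. The left side of \eqref{eq_need} is then at most $17k^2b\le n/(k+1)\le n-ks$.

In case (ii), $a=1$. Since $x\ge2k-1$, we have $\binom x{k-1}\le\binom{2k-1}{k-1}\binom{x-k}{k-1}$, and so $1-\rho_z\le4^ky_z$. The left side of \eqref{eq_need} is then at most $\frac43(k-1)2^{-k}\le1$.
\end{proof}

For $i\ge k$, let $G_i$ be the family of $i$-sets containing no edge of $H$. Note that $\partial G_{i+1}\subseteq G_i$. Put
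\[
f_i=\frac{|G_i|}{\binom xi}-1,\qquad
o^i_t=\frac{|\{A\in G_i:|A\cap Z|=t\}|}{\binom xi},\qquad
w_t=\frac{\binom{k-t}d}{\binom kd}\ge1-\frac{td}k,
\]
where $w_t=0$ for $t>k-d$. By double counting, the average degree in $H$ of the $d$-subsets of $X$ is
\[
M_d+\binom{x-d}{k-d}\Big(\eta-\sum_{t\ge1}w_to^k_t\Big).
\]
This average is therefore at least $M_d$ if and only if
\begin{equation}\label{eq_deg}
\sum_{t\ge1}w_to^k_t\le\eta .
\end{equation}

\medskip
\noindent\textbf{Proof of Theorem \ref{thm_uniform}.}
Let $C_1\ge\max\{n_0,3\cdot10^5\}$ be a sufficiently large absolute constant, and put $C=64C_1^3$. Suppose for a contradiction that $\nu(H)<s$, that $\eta>0$, and that \eqref{eq_deg} holds. We have $w_1\ge1/2$ and $o_1^k=b\binom x{k-1}/\binom xk$. So \eqref{eq_deg} gives
\begin{equation}\label{eq_b}
|H[X]|\ge\frac b2\binom x{k-1}\qquad\text{and}\qquad b\le\eta n .
\end{equation}
If $d=1$ and $k<C_1$, then $n\ge64k^3s$. As $b<s$, Lemma \ref{lem_finish}(i) gives a contradiction. From now on we may assume $k\ge C_1d$. Put
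\[
j=d+3,\qquad h=k+j,\qquad \ell=k+30000d .
\]
Then $\ell\le1.1k$ and $n\ge(\ell+1)s$. In particular, for $k\le i\le\ell$,
\[
x-i+1\ge\max\{(s-1)i,\ n/2\}\qquad\text{and}\qquad\binom xi\Big/\binom ni\ge(1-1/s)^{s-1}\ge1/e .
\]

We first bound $f_h$ from below. The $\ell$-sets outside $G_\ell$ form an $\ell$-graph with no $s$ disjoint edges. Since
\[
\binom n\ell-\binom x\ell\ge(s-1)\binom x{\ell-1}\ge(s-1)\binom{\ell s-1}{\ell-1}=\binom{\ell s-1}\ell,
\]
Theorem \ref{thm_emc} gives $f_\ell\ge0$. Now let $k<i\le\ell$ and suppose $f_i\ge0$. In every $x$-set, at least an $\eta$-fraction of the $k$-subsets are edges of $H$, so at least an $\eta$-fraction of the $i$-subsets lie outside $G_i$. Lemma \ref{lem_stab}, the concavity of $\varphi_i$ and \eqref{eq_phi} give
\[
|G_{i-1}|\ge\binom x{i-1}+\frac{i\,f_i\binom xi}{n-i+1+n/(i-1)}+\frac\eta{50n}\binom xi .
\]
Dividing by $\binom x{i-1}$ and using $s\le n/i$ and $x-i+1\ge n/2$, we get
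\[
f_{i-1}\ge\Big(1-\frac5i\Big)f_i+\frac\eta{100i}.
\]
The product of the factors $1-5/i$ over $k<i\le\ell$ is at least $1/2$. Hence
\begin{equation}\label{eq_fh}
f_h\ge\frac{(\ell-h)\eta}{200\ell}\ge\frac{136d}k\,\eta .
\end{equation}

Next we bound $\sum_tt\,o^h_t$ from above. For $k<i\le h$ and $t\ge1$ we have
\begin{equation}\label{eq_layers}
o^i_t\le\frac{o^{i-1}_{t-1}}t,\qquad o^{i-1}_t\ge\Big(1-\frac{2t}i\Big)o^i_t,\qquad o^i_t\le\frac1{t!}.
\end{equation}
The first inequality comes from counting the ways to remove a vertex of $Z$ from a member of $G_i$. This gives $t\,o^i_t\le\frac{(s-1)i}{x-i+1}o^{i-1}_{t-1}$. Removing a vertex of $X$ instead gives $o^{i-1}_t\ge\frac{i-t}i\cdot\frac{x-i+1}{x-i+1+t}\,o^i_t$, and hence the second. The third follows from $o^i_t\le\binom{s-1}t\binom x{i-t}/\binom xi$. Iterating the second inequality yields
\begin{equation}\label{eq_down}
o^k_t\ge\Big(1-\frac{2tj}k\Big)o^i_t\qquad(k\le i\le h).
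\end{equation}

If $1\le t\le j$, then \eqref{eq_layers}, \eqref{eq_down} and \eqref{eq_deg} give
\[
o^h_t\le\frac{o_1^{h-t+1}}{t!}\le\frac{2o_1^k}{t!}\le\frac{4\eta}{t!}.
\]
If $j<t\le k/2$, then $w_{t-j}\ge3^{-d}$, and so
\[
o^h_t\le\frac{o^k_{t-j}}{t(t-1)\cdots(t-j+1)}\le\frac{3^d\eta}{t(t-1)(t-2)\,(d+1)!}\le\frac{3\eta}{2t(t-1)(t-2)} .
\]
For $t>k/2$ we use $o^h_t\le1/t!$. With $\xi=\sum_{t>k/2}t/t!$, these three bounds add up to
\begin{equation}\label{eq_moment}
\sum_{t\ge1}t\,o^h_t\le(4e+1/2)\eta+\xi\le12\eta+\xi .
\end{equation}

We now combine the two estimates. Since $d+2j\le9d$, \eqref{eq_down} gives $w_to^k_t\ge(1-9td/k)o^h_t$. At least an $\eta$-fraction of the $h$-subsets of $X$ lie outside $G_h$, so $\sum_{t\ge1}o^h_t\ge f_h+\eta$. By \eqref{eq_deg}, \eqref{eq_fh} and \eqref{eq_moment},
\[
\eta\ge\eta+\frac{136d}k\,\eta-\frac{9d}k(12\eta+\xi),
\]
and therefore $\eta\le\xi$. As $k\ge C_1$, we have $\xi\le2/\lfloor k/2\rfloor!\le8^{-k}/(32k^3)$. By \eqref{eq_b}, condition (i) of Lemma \ref{lem_finish} holds if $n\ge32k^3$, and condition (ii) holds otherwise. So $\nu(H)\ge s$, a contradiction.
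\qed

\section{Fixed matching number}\label{sec_fixed}

With only $s/2$ spare vertices there is no room to raise the uniformity, so we give up one vertex instead. We need two known results. The first is the version of Friedgut's junta theorem for $k$-sets, due to Wimmer; Filmus gave another proof.

\begin{theorem}\cite{wimmer,filmus}\label{thm_junta}
For all $K,\alpha,\varepsilon>0$ there is $m$ such that the following holds. Let $F$ be a $k$-graph on $N$ vertices, where $\alpha\le k/N\le1/2$. Suppose that among the pairs of $k$-sets with $k-1$ common vertices, the fraction with exactly one member in $F$ is at most $K/k$. Then there is a set $J$ of at most $m$ vertices such that $F$ differs in at most $\varepsilon\binom Nk$ sets from a family in which the membership of $A$ depends only on $A\cap J$.
\end{theorem}

For a finite set $J$ and $p\in(0,1)$, let $\mu_p$ be the distribution of a $p$-random set $T\subseteq J$, and let $q=1-p$. For a decreasing function $y$ on $2^J$, put
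\[
I(y)=\sum_{z\in J}\E\big[y(T\setminus\{z\})-y(T\cup\{z\})\big].
\]
The second result is the stability theorem of Ellis, Keller and Lifshitz for the biased edge isoperimetric inequality. We state it qualitatively, and after taking complements, so that it concerns down-sets.

\begin{theorem}\cite{ekl_iso}\label{thm_iso}
For all $p\in(0,1)$ and $\delta>0$ there is $\delta'>0$ with the following property. If a nonempty down-set $\mathcal D\subseteq2^J$ satisfies
\[
q\,I(1_{\mathcal D})\le\mu_p(\mathcal D)\big(\log_q\mu_p(\mathcal D)+\delta'\big),
\]
then for some $S\subseteq J$, the symmetric difference of $\mathcal D$ and $\{T:T\cap S=\emptyset\}$ has $\mu_p$-measure at most $\delta$.
\end{theorem}

The spare vertex is used in the next lemma. From now on $G=G_k$ denotes the complement of $H$.

\begin{lemma}\label{lem_spare}
Let $s\ge2$, let $k$ be large in terms of $s$, and let $n\ge ks+s/2$ and $\nu(H)<s$. Then for every vertex $v$ there are a $k$-graph $\Gt\subseteq G-v$ and a family $\mathcal B$ of $|G-v|-|\Gt|$ sets of size $k-1$ such that
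\[
|\Gt|\ge\binom{x-1}k\qquad\text{and}\qquad\partial\Gt\subseteq G(v)\cup\mathcal B .
\]
In particular $|G|\ge|\Gt|+|\partial\Gt|\ge\binom xk$.
\end{lemma}

\begin{proof}
Go through the vertices $u\ne v$ in turn. At the step for $u$, replace every edge $B\cup\{v\}$ avoiding $u$ by $B\cup\{u\}$, unless the latter is already an edge. Such a shift does not increase the matching number \cite{frankl87}. Let $H^*$ be the final $k$-graph, let $\mathcal B$ be the family of sets $B$ that were moved, and let $\Gt$ be the complement of $H^*-v$ on $V\setminus\{v\}$. Then $|\mathcal B|=|G-v|-|\Gt|$. If $B\cup\{u\}\in\Gt$, then this set was never an edge, so $B\cup\{v\}$ was not an edge at the start of the step for $u$. Hence $B\in G(v)\cup\mathcal B$.

The bound on $|\Gt|$ is Theorem \ref{thm_emc} for $H^*-v$, provided that $|H^1_{n-1,k,s}|\ge\binom{ks-1}k$. It is enough to check this for $n=ks+\lceil s/2\rceil$. For $s=2$ the two sides are equal. For $s\ge3$ put $q=1-1/s$. After division by $\binom{n-1}k$, the two sides tend to $1-q^{s-1}$ and $q^{\lceil s/2\rceil}$ as $k\to\infty$. The inequality $q^{s-1}+q^{\lceil s/2\rceil}<1$ is checked directly for $3\le s\le7$. For $s\ge8$ it follows from $(7/8)^7+e^{-1/2}<1$.

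Finally, $|\partial\Gt|\le|G(v)|+|\mathcal B|=|G|-|\Gt|$, and $|\partial\Gt|\ge\binom{x-1}{k-1}$ by the Kruskal--Katona theorem.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm_fixed}.}
Fix $s$ and $d$, and suppose that there is a sequence of counterexamples with $k\to\infty$. Each has $\delta_d(H)\ge M_d$, $\nu(H)<s$ and $\eta>0$. By Theorem \ref{thm_uniform} we may assume $n=ks+O(1)$. Asymptotic notation refers to this sequence. Put $p=1/s$, $q=1-p$ and $\theta=q^{s-1}$.

Every $d$-set lies in at most $\binom{x-d}{k-d}$ members of $G$. Let $J$ be a set of vertices of bounded size, and sum this bound over the $d$-sets disjoint from $J$. Using $w_t\ge1-td/k$, we obtain
\begin{equation}\label{eq_J}
|G|-\frac dk\sum_{z\in J}|G(z)|\le\frac{\binom{n-|J|}d}{\binom xd}\binom xk=\left(1+\frac{d(s-1-|J|)}x+O(k^{-2})\right)\binom xk .
\end{equation}
Taking $J=\emptyset$ gives $|G|\le(1+O(1/k))\binom xk$. On the other hand $|G|\ge\binom xk$ by Lemma \ref{lem_spare}. Substituting this into \eqref{eq_J}, and using $\frac kx\binom xk=(\theta+o(1))\binom{n-1}{k-1}$, we find
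\begin{equation}\label{eq_sum}
\sum_{z\in J}\frac{|G(z)|}{\binom{n-1}{k-1}}\ge(|J|-s+1)\theta-o(1).
\end{equation}

\medskip
\emph{Step 1: $\liminf\eta=0$.}
Apply Lemma \ref{lem_spare} to a vertex $v$ of maximum degree in $G$. Then $|G(v)|\ge k|G|/n\ge\frac xn\binom{x-1}{k-1}$. Together with the bounds on $|G|$, $|\Gt|$ and $|\partial\Gt|$, this shows that
\[
|G-v|,\ |\Gt|=(1+O(1/k))\binom{x-1}k,\qquad|G(v)|,\ |\partial\Gt|=(1+O(1/k))\binom{x-1}{k-1}.
\]
In particular $|\mathcal B|=o(\binom nk)$. So $\Gt$ differs from $G-v$, and $\partial\Gt$ differs from $G(v)$, in $o(\binom nk)$ sets. The densities $\gamma$ of $\Gt$ and $\gamma'$ of $\partial\Gt$ on $V\setminus\{v\}$ are both $\theta+O(1/k)$.

Let $A,A'$ be a random pair of $k$-subsets of $V\setminus\{v\}$ with $k-1$ common vertices. If $A\in\Gt$ and $A'\notin\Gt$, then $A\cap A'\in\partial\Gt$ and $A'\notin\Gt$. The latter event has probability $\gamma'-\gamma=O(1/k)$. So Theorem \ref{thm_junta} applies to $\Gt$.

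Fix a small $\delta>0$, and then a much smaller $\varepsilon>0$. Let $J$ be the set given by Theorem \ref{thm_junta}. After relabelling and passing to a subsequence, we may assume that $J$ is fixed. We may also assume that for each $T\subseteq J$, the densities of $\Gt$ and $\partial\Gt$ among the sets meeting $J$ in $T$ converge, say to $y(T)$ and $y'(T)$. The trace on $J$ of a random $k$-set or $(k-1)$-set converges in distribution to $\mu_p$. Hence
\[
\E y=\E y'=\theta\qquad\text{and}\qquad\E\min\{y,1-y\}\le\varepsilon .
\]
Removing a vertex outside $J$ shows that $y'(T)\ge y(T)$, so $y'=y$. Removing a vertex $z\in J\setminus T$ shows that $y'(T)\ge y(T\cup\{z\})$, so $y$ is decreasing.

Since $y'=y$, the limiting density of $G$ among the $k$-sets meeting $J$ in $T$ is $y(T)$, whether or not we require the sets to contain $v$. For $z\in J$ it follows that
\[
\frac{|G(z)|}{\binom{n-1}{k-1}}\to\E[y(T)\mid z\in T]=\theta-q\,\E\big[y(T\setminus\{z\})-y(T\cup\{z\})\big].
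\]
Now \eqref{eq_sum} becomes
\[
q\,I(y)\le(s-1)\theta=\theta\log_q\theta .
\]

Consider the down-sets $\mathcal D_t=\{T:y(T)>t\}$. We have $I(y)=\int_0^1I(1_{\mathcal D_t})\,dt$. So there is $t\in[\sqrt\varepsilon,1-\sqrt\varepsilon]$ with
\[
q\,I(1_{\mathcal D_t})\le\frac{\theta\log_q\theta}{1-2\sqrt\varepsilon}.
\]
For this $t$ we have $|1_{\mathcal D_t}-y|\le\min\{y,1-y\}/\sqrt\varepsilon$ pointwise. Thus $\E|1_{\mathcal D_t}-y|\le\sqrt\varepsilon$, and in particular $|\mu_p(\mathcal D_t)-\theta|\le\sqrt\varepsilon$. As $\varepsilon$ is small enough, Theorem \ref{thm_iso} gives a set $S\subseteq J$ with
\[
\E\,|y(T)-1_{\{T\cap S=\emptyset\}}|\le2\delta .
\]
Then $|q^{|S|}-q^{s-1}|\le2\delta$, which forces $|S|=s-1$. The density of $H[V\setminus S]$ tends to $\E[1-y\mid T\cap S=\emptyset]\le2\delta/\theta$. Since $\delta$ was arbitrary, $\liminf\eta=0$.

\medskip
\emph{Step 2: the contradiction.}
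Pass to a subsequence on which $\eta\to0$. Put $\omega=\sum_{t\ge1}o^k_t=f_k+\eta$. Only $t\le s-1$ contributes, so \eqref{eq_deg} gives $(1-sd/k)\,\omega\le\eta$. Therefore
\begin{equation}\label{eq_small}
\omega\le2\eta\qquad\text{and}\qquad f_k=O(\eta/k).
\end{equation}

Apply Lemma \ref{lem_spare} again, this time to a vertex $v\in X$ of minimum degree in $H[X]$. Let $X'=X\setminus\{v\}$, and note that $H[X']$ has density at least $\eta$. For $T\subseteq Z$ put
\[
\Gt_T=\{A\setminus T:A\in\Gt,\ A\cap Z=T\},\qquad c_T=|\Gt_T|\Big/\binom{x-1}k .
\]
Then $c_\emptyset\le1-\eta$ and $\sum_Tc_T\ge1$, so $\sum_{T\ne\emptyset}c_T\ge\eta$.

For $T\ne\emptyset$, the $(k-|T|)$-graph $\Gt_T$ has density $O(\omega)=o(1)$ on $X'$. By \eqref{eq_bt}, the density of its shadow is at least $1+\Lambda/k$ times its own, for some $\Lambda\to\infty$ independent of $T$. We also have
\[
\binom{x-1}{k-1-|T|}\Big/\binom{x-1}{k-1}=(1-O(1/k))\binom{x-1}{k-|T|}\Big/\binom{x-1}k .
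\]
The shadows of the different $\Gt_T$ give members of $\partial\Gt$ with different traces on $Z$. Hence for large $k$,
\[
\frac{|\partial\Gt|}{\binom{x-1}{k-1}}\ge c_\emptyset+\Big(1+\frac\Lambda{2k}\Big)\sum_{T\ne\emptyset}c_T\ge1+\frac{\Lambda\eta}{2k}.
\]
Now $|G|\ge|\Gt|+|\partial\Gt|$ gives $f_k\ge\frac kx\cdot\frac{\Lambda\eta}{2k}$. Since $k/x\to1/s$, $\eta>0$ and $\Lambda\to\infty$, this contradicts \eqref{eq_small}.
\qed

\section{Concluding remarks}

We have shown that the degree versions of the Erd\H os matching conjecture need only a number of spare vertices that is independent of the uniformity. Several questions remain.

\begin{list}{\labelitemi}{\leftmargin=1em}
\item The bound $n\ge ks+s/2$ is used only in Lemma \ref{lem_spare}, to make $H^1_{n-1,k,s}$ at least as large as the clique. The same proof works for $n\ge ks+r$ whenever $(1-1/s)^r+(1-1/s)^{s-1}<1$. For large $s$ this allows $r\approx0.459s$. Below this point Theorem \ref{thm_emc} says little about hypergraphs as dense as $H^1_{n,k,s}$, and the degree condition must be used in a different way. The first case of Conjecture \ref{conj_hz} that our method misses is $s=3$, $n=3k+1$.

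\item The constants $C$ and $k_0$ depend on the constant $n_0$ of Theorem \ref{thm_emc}, for which no value is given in \cite{emc}. In the proof of Theorem \ref{thm_uniform}, that theorem is applied once, at uniformity $k+30000d$. An explicit form of the Erd\H os matching conjecture for $n\ge(k+1)s$ would therefore make $C$ explicit.

\item In Theorem \ref{thm_fixed} the number of spare vertices does not depend on $d$, but $k_0$ does. Theorem \ref{thm_uniform} allows $d$ to be linear in $k$, at the cost of $Cds$ spare vertices. For fixed $s\ge3$, how many spare vertices are needed as a function of $k$ and $d$?
\end{list}

\end{document}
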